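\documentclass[11pt]{article}
\usepackage[a4paper, margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{case}{Case}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Local density of $K_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\alpha\in[\frac12,\frac58]\cup[\frac7{10},1]$ we prove that each $n$-vertex $K_4$-free graph has $\lfloor\alpha n\rfloor$ vertices spanning at most $\max\{\frac{3\alpha-1}{9},\frac{2\alpha-1}{3}\}n^2$ edges, and that only the tripartite Tur\'an graph is extremal.
This extends Reiher's theorem for $\alpha=\frac12$ and the theorem of Keevash and Sudakov for $\alpha$ close to $1$.
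For regular graphs we settle the problem for every $\alpha\ge\frac12$.
\end{abstract}

\section{Introduction}
The \emph{local density problem} of Erd\H{o}s~\cite{Erdos} asks how many edges the sparsest set of $\lfloor\alpha n\rfloor$ vertices can span in an $n$-vertex graph with no clique of a given size.
Its best known instance is the conjecture that for triangle-free graphs and $\alpha=\frac12$ the answer is $\frac{n^2}{50}$, see~\cite{Razborov}.
The conjectured extremal graphs in that case are not bipartite.
For larger sets the picture changes.
Improving on Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, Krivelevich~\cite{Krivelevich} showed that the balanced complete bipartite graph is extremal for all $\alpha\ge\frac35$.

Among $K_4$-free graphs, the natural candidate is the Tur\'an graph $T_3(n)$.
If $3$ divides $n$ and we take its classes one after another, the first $\alpha n\ge\frac n2$ vertices span $\beta(\alpha)n^2$ edges, where
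\[
\beta(\alpha):=\begin{cases}\frac{3\alpha-1}{9}&\text{for }\frac12\le\alpha\le\frac23,\\[2pt]
\frac{2\alpha-1}{3}&\text{for }\frac23\le\alpha\le1.\end{cases}
\]
The question of when Tur\'an graphs have the largest local density goes back to Chung and Graham~\cite{CG} and to~\cite{EFRS}, see also~\cite{KS}.
For $K_4$-free graphs the expected answer is the following.

\begin{conjecture}\label{conj}
For every $\alpha\in[\frac12,1]$, each $K_4$-free graph on $n$ vertices has a set of $\lfloor\alpha n\rfloor$ vertices spanning at most $\beta(\alpha)n^2$ edges.
\end{conjecture}

The case $\alpha=1$ is Tur\'an's theorem.
Keevash and Sudakov proved that, for every forbidden clique, the Tur\'an graph remains extremal when $\alpha$ is close to $1$.
For $K_4$ they obtained the following range.

\begin{theorem}[Keevash and Sudakov \cite{KS}]
Conjecture~\ref{conj} holds for $\alpha\ge0.861$.
\end{theorem}

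The other endpoint, $\alpha=\frac12$, was conjectured explicitly in~\cite{CG,EFRS}.
Liu and Ma~\cite{LM} confirmed it for regular graphs, and Reiher then removed the regularity assumption.

\begin{theorem}[Reiher \cite{Reiher}]\label{thm:reiher}
Conjecture~\ref{conj} holds for $\alpha=\frac12$.
\end{theorem}

More recently, Balogh, Buczek, Grzesik and Kuc~\cite{BBGK} strengthened Theorem~\ref{thm:reiher} by finding two complementary halves that together span at most $\frac{n^2}9$ edges.
To our knowledge, no value of $\alpha$ strictly between $\frac12$ and $0.861$ has been settled.
In this work we prove Conjecture~\ref{conj} outside an interval of length $\frac3{40}$, and we prove it in full for regular graphs.

\begin{theorem}\label{main}
Let $\alpha\in[\frac12,\frac58]\cup[\frac7{10},1]$.
Each $K_4$-free graph $G$ on $n$ vertices has a set of $\lfloor\alpha n\rfloor$ vertices spanning at most $\beta(\alpha)n^2$ edges.
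The inequality can be made strict unless $3$ divides $n$ and $G=T_3(n)$.
\end{theorem}

\begin{theorem}\label{main-regular}
If $G$ is regular, then the conclusion of Theorem~\ref{main} holds for every $\alpha\in[\frac12,1]$.
\end{theorem}

For irregular graphs we do not resolve the range $\frac58<\alpha<\frac7{10}$.
That range has an additional difficulty: at $\alpha=\frac23$ there are graphs far from tripartite whose local density is within $1\%$ of the conjectured bound (Observation~\ref{example}).

The proofs are not computer-assisted, and they are built around a single vertex of maximum degree.
As in F\"uredi's proof of the stability theorem~\cite{Furedi}, we split its neighborhood into two almost independent parts.
We then extend each part to the required size with random non-neighbors.
Random extensions of this kind appear in~\cite{LM,Reiher,BBGK}, and as in~\cite{BBGK} the sets we use depend on whether the degree is above or below the required size.
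When it is above, we show that the vertices responsible for edges inside the two parts either create very few such edges or have small degree in the neighborhood.
In the second case they make a subset of the neighborhood itself sparser.
We use two lemmas on triangle-free graphs from~\cite{Reiher}, but not Theorem~\ref{thm:reiher}.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:simple} contains basic reductions.
The inequalities associated with a vertex of maximum degree are derived in Section~\ref{sec:root}.
We apply them to $\alpha\le\frac58$ in Section~\ref{sec:small}, to $\alpha\ge\frac7{10}$ in Section~\ref{sec:large}, and to regular graphs in Section~\ref{sec:regular}.
The main theorems are deduced in Section~\ref{sec:general}.

\section{Notation}\label{sec:notation}
Let $G=(V,E)$ be a graph on $n$ vertices, and let $N(v)$ be the neighborhood of a vertex $v$.
From now on \emph{sizes of sets and degrees are divided by $n$, and numbers of edges are divided by $n^2$}, unless we say otherwise.
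With this convention, $|X|$ is the size of $X$, $e(X)$ counts the edges inside $X$, and $e(X,Y)$ counts the edges between disjoint sets $X$ and $Y$.

By the theorems of Mantel and Tur\'an, $e(X)\le|X|^2/4$ if $G[X]$ is triangle-free, and $e(X)\le|X|^2/3$ if $G[X]$ is $K_4$-free.
We say that $G$ is a \emph{Tur\'an graph} if it is complete tripartite with three classes of equal size.

\begin{definition}
A \emph{weighting} is a function $y\colon V\to[0,1]$. Its size and its number of edges are
\[
|y|:=\frac1n\sum_{v\in V}y(v),\qquad e(y):=\frac1{n^2}\sum_{uv\in E}y(u)y(v).
\]
\end{definition}

We identify sets with their indicator functions.
Thus, for disjoint sets $A$ and $C$, the weighting $A+\theta C$ describes the extension of $A$ by a random $\theta$-fraction of $C$.

\begin{definition}
A graph is \emph{$\alpha$-dense} if it is $K_4$-free and $e(y)\ge\beta(\alpha)$ for every weighting $y$ of size $\alpha$.
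\end{definition}

We write $\beta$ for $\beta(\alpha)$ when $\alpha$ is fixed.
Note that $\beta\ge\frac{3\alpha-1}{9}\ge\frac29\alpha^2$ for all $\alpha\in[\frac12,1]$.

\section{Simple reductions}\label{sec:simple}
\subsection{Rounding and blowups}
\begin{lemma}\label{rounding}
For every weighting $y$ there is a set $S$ consisting of $\lfloor n|y|\rfloor$ vertices with $e(S)\le e(y)$.
\end{lemma}

\begin{proof}
If two vertices have weights in $(0,1)$, move weight from one to the other.
The number of edges is a concave function of the amount moved, so we can make one of the two weights integral without increasing it.
When at most one fractional weight is left, round it down.
\end{proof}

The \emph{$k$-blowup} of $G$ is obtained by replacing each vertex with $k$ independent copies.
Averaging a weighting over the copies shows that blowups of $\alpha$-dense graphs are $\alpha$-dense.
Also, $G$ is a Tur\'an graph whenever one of its blowups is.
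In Sections~\ref{sec:simple}--\ref{sec:regular} the number $\alpha$ is rational, and we may therefore assume that $\alpha n$ is an integer and that $30$ divides $n$.

\subsection{Interpolation}
If $y\le y'$ pointwise, then $e(y+\lambda(y'-y))$ is a convex function of $\lambda$. Hence
\begin{equation}\label{convex}
e\bigl((1-\lambda)y+\lambda y'\bigr)\le(1-\lambda)e(y)+\lambda e(y')\qquad\text{for }0\le\lambda\le1.
\end{equation}

\begin{observation}\label{interpolation}
If $\frac23\le\alpha_0\le\alpha<1$, then every $\alpha$-dense graph is $\alpha_0$-dense.
\end{observation}

\begin{proof}
Apply \eqref{convex} with $|y|=\alpha_0$, $y'=V$ and $\alpha=(1-\lambda)\alpha_0+\lambda$.
Since $e(V)\le\beta(1)$ and $\beta$ is linear on $[\frac23,1]$, we get $e(y)\ge\beta(\alpha_0)$.
\end{proof}

\subsection{Triangle-free sets}
The next statement combines Lemmas 2.2 and 2.4 of the arXiv version of~\cite{Reiher}.
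The bound on $e(X)$ is a variant of a result of Liu and Ma~\cite{LM}.

\begin{lemma}[Reiher \cite{Reiher}]\label{cited}
Let $G[X]$ be triangle-free, and let $0<\gamma\le|X|$ with $\gamma n$ an integer.
Suppose that for some $\eta\ge\frac29\gamma^2$, every $Y\subseteq X$ of size $\gamma$ satisfies $e(Y)\ge\eta$. Then
\begin{enumerate}
\item[(i)] $|X|\le\frac43\gamma$ and $e(X)\ge\frac{\eta|X|}{2\gamma-|X|}$,
\item[(ii)] there are disjoint independent sets $A_0,B_0\subseteq X$ with $|X|\le\frac\gamma3+\frac34(|A_0|+|B_0|)$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{two-thirds}
Let $\alpha\le\frac23$, let $G$ be $\alpha$-dense and let $G[X]$ be triangle-free.
Then $|X|\le\frac23$, and equality implies that $G[X]$ is a balanced complete bipartite graph.
\end{corollary}

\begin{proof}
Suppose that $|X|\ge\frac23$.
Lemma~\ref{cited}(i) and Mantel's theorem give $|X|(2\alpha-|X|)\ge4\beta=\frac23(2\alpha-\frac23)$.
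The left-hand side is strictly decreasing for $|X|\ge\alpha$.
So $|X|=\frac23$, and equality holds in Mantel's theorem.
\end{proof}

\section{A vertex of maximum degree}\label{sec:root}
The notation introduced here is used until the end of Section~\ref{sec:regular}.
Let $G$ be $\alpha$-dense, where $\frac12\le\alpha<1$, and let $v$ be a vertex of maximum degree.
Put $U:=N(v)$, $C:=V\setminus U$ and
\[
d:=|U|,\qquad c:=|C|=1-d,\qquad f:=\tfrac23-d,\qquad t:=e(U),\qquad \sigma:=\tfrac{d^2}4-t .
\]
The graph $G[U]$ is triangle-free, so $\sigma\ge0$.
The constant weighting $\alpha V$ gives $\alpha^2d/2\ge\beta$, so $d\ge\frac49$.
It is convenient to also define
\[
q:=t+\tfrac d2-d^2=\tfrac34df-\sigma .
\]
Summing the degrees over $U$ and over $C$, we obtain
\begin{equation}\label{degrees}
e(U,C)\le d^2-2t=dc-2q,\qquad e(U,C)+2e(C)\le dc .
\end{equation}

\begin{definition}
The \emph{basic partition} of $U$ is $(A,B)$, where $A$ is a fixed largest independent subset of $U$ and $B:=U\setminus A$.
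We write $a:=|A|=\frac d2+\eps$ and $b:=|B|=\frac d2-\eps$.
\end{definition}

All degrees in $G[U]$ are at most $a$.
Summing them over $U$ and over $B$ gives
\begin{equation}\label{basic}
2t\le ad,\qquad t+e(B)\le ab,\qquad\text{and hence}\qquad e(B)+\eps^2\le\sigma .
\end{equation}

We first extend the whole neighborhood.

\begin{lemma}\label{padding}
Suppose that $d\le\alpha$. Then
\begin{equation}\label{random-pad}
\sigma\le\frac34df-\Bigl(\frac c{1-\alpha}\Bigr)^2\Bigl(\beta-d\bigl(\alpha-\tfrac12\bigr)\Bigr).
\end{equation}
If in addition $C$ contains no independent set of size $1-\alpha$, then
\begin{equation}\label{cheap-pad}
\beta\le t+\frac{(\alpha-d)(d+a)}2+\frac{(\alpha-d)^2}3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=(\alpha-d)/c$. By \eqref{degrees},
\begin{align*}
\beta\le e(U+\theta C)&=t+\Bigl(\theta-\frac{\theta^2}2\Bigr)e(U,C)+\frac{\theta^2}2\bigl(e(U,C)+2e(C)\bigr)\\
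&\le t+\theta dc-(2\theta-\theta^2)q=d\bigl(\alpha-\tfrac12\bigr)+(1-\theta)^2q .
\end{align*}
This is \eqref{random-pad}, because $1-\theta=(1-\alpha)/c$.

The common neighborhood of two adjacent vertices is independent.
So the vertices of $C$ whose degree into $U$ exceeds $(d+a)/2$ are pairwise non-adjacent.
By the additional assumption, the other vertices of $C$ include a set $Y$ of size $c-(1-\alpha)=\alpha-d$.
Now \eqref{cheap-pad} follows from $e(U\cup Y)\ge\beta$ and $e(Y)\le|Y|^2/3$.
\end{proof}

Next we extend the two parts of a partition of $U$.
The way of combining the two resulting inequalities is taken from Reiher~\cite{Reiher}. Put
\[
x:=\alpha-\tfrac12,\qquad \xi:=x\Bigl(2-\frac{3d}{c^2}\,x\Bigr).
\]

\begin{lemma}\label{pair}
Let $\alpha\le\frac58$, and let $(U_1,U_2)$ be a partition of $U$ with $|U_1|,|U_2|\le\frac38$ and $\omega:=e(U_1)+e(U_2)\le\frac1{72}$. Then
\[
2.1\,\omega+\sigma\ge\frac f6+\frac{f^2}4+\xi f .
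\]
\end{lemma}

\begin{proof}
The numbers $\theta_i=(\alpha-|U_i|)/c$ lie in $(0,1]$, and their mean is $\theta=\frac12+\frac xc$.
The weighting $U_i+\theta_iC$ has size $\alpha$, so
\[
\frac{\beta-e(U_i)}{\theta_i}\le e(U_i,C)+\theta_ie(C)\qquad\text{for }i=1,2.
\]
By \eqref{degrees}, the two right-hand sides add up to at most $\theta dc+(1-\theta)e(U,C)$.
By the Cauchy--Schwarz inequality, $2\theta$ times the sum of the left-hand sides is at least
\[
\Bigl(\sqrt{\beta-e(U_1)}+\sqrt{\beta-e(U_2)}\Bigr)^2\ge2\beta-\omega+2\beta\sqrt{1-\omega/\beta}\ge4\beta-2.1\,\omega .
\]
Here we used $\omega/\beta\le\frac14$ and the bound $\sqrt{1-z}\ge1-0.55z$, valid on $[0,\frac14]$. Therefore
\begin{equation}\label{pair-raw}
4\beta-2.1\,\omega\le2\theta\bigl(\theta dc+(1-\theta)e(U,C)\bigr).
\end{equation}
By \eqref{degrees} again, the right-hand side is at most
\[
2\theta dc-4\theta(1-\theta)q=dc+2xd-q+\frac{4x^2}{c^2}q\le dc+2xd-q+\frac{3x^2df}{c^2}.
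\]
To finish, substitute $4\beta=\frac29+\frac43x$, $dc=\frac29+\frac f3-f^2$ and $q=\frac f2-\frac34f^2-\sigma$.
\end{proof}

\begin{corollary}\label{pair-basic}
If $\alpha\le\frac58$ and $\sigma\le\min\{\frac1{72},(\frac1{24}+\frac f2)^2\}$, then $3.1\,\sigma\ge\frac f6+\frac{f^2}4+\xi f$.
\end{corollary}

\begin{proof}
We have $f\ge0$ by Corollary~\ref{two-thirds}.
By \eqref{basic}, the basic partition satisfies $\omega\le\sigma$ and $a,b\le\frac d2+\sqrt\sigma\le\frac38$.
\end{proof}

When applying Corollary~\ref{pair-basic} we sometimes use the bound $(\frac1{24}+\frac f2)^2\ge\frac f{12}$.

\section{Sets of size at most $5/8$}\label{sec:small}
The goal of this section is the following statement.

\begin{theorem}\label{small}
If $\frac12\le\alpha\le\frac58$, then every $\alpha$-dense graph is a Tur\'an graph.
\end{theorem}

Throughout the section $\alpha\le\frac58$, so $0\le x\le\frac18$.
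By Corollary~\ref{two-thirds} we have $d\le\frac23$.
The quantity $3d/c^2$ is at most $18$, and it is at most $\frac{40}3$ when $d\le\frac58$. Consequently,
\begin{equation}\label{xi}
\xi\ge-\tfrac1{32},\qquad\text{and}\qquad \xi\ge0\ \text{ if }\ x\le\tfrac19\ \text{ or }\ d\le\tfrac58 .
\end{equation}

\subsection{Small maximum degree}
\begin{lemma}\label{low-degree}
We have $d\ge\alpha$.
\end{lemma}

\begin{proof}
Suppose that $d<\alpha$.
Put $k=1-\alpha\in[\frac38,c]$ and $\delta=\frac58-d=f-\frac1{24}$.
Inequality \eqref{random-pad} reads
\[
\sigma\le\frac34df-c^2\Bigl(\frac{d-1/3}{k}-\frac{d/2-2/9}{k^2}\Bigr).
\]
Since $d\ge\frac49$, the right-hand side is convex in $1/k$, so it is largest at an endpoint.
At $k=c$ it equals $\frac{f^2}4$, and at $k=\frac38$ it equals $\frac{f^2}4+\frac{41}{216}\delta-\frac{146}{81}\delta^2-\frac89\delta^3$. Thus
\[
\sigma\le\frac{f^2}4+h,\qquad\text{where } h:=\max\{0,\ 0.19\delta-1.8\delta^2\}.
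\]

We check the assumptions of Corollary~\ref{pair-basic}.
If $h=0$, then $\sigma\le\frac1{81}$ because $f\le\frac29$.
If $h>0$, then $f<0.15$ and $h<0.0051$, so again $\sigma\le\frac1{72}$.
Moreover,
\[
\Bigl(\frac1{24}+\frac f2\Bigr)^2-\frac{f^2}4=\frac\delta{24}+\frac1{288}\ge h,
\]
as $1.8\delta^2-0.15\delta+\frac1{288}$ has negative discriminant.
The corollary and \eqref{xi} now give
\begin{equation}\label{low-main}
3.1h+0.525f^2-\frac f6\ge\xi f\ge0 .
\end{equation}
This fails if $h=0$, because $0<f\le\frac29$.

For $h>0$, the left-hand side of \eqref{low-main} is at most $-5.05\delta^2+0.467\delta-0.006$, which forces $0.015<\delta<0.08$.
Then $3d/c^2<12.04$ and $0.045<d-\frac12<x\le\frac18$.
The concave function $x(2-12.04x)$ exceeds $0.06$ at both $0.045$ and $\frac18$, so $\xi>0.06$.
Now \eqref{low-main} implies $-5.05\delta^2+0.407\delta-0.0085\ge0$.
This is impossible, since the discriminant is negative.
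\end{proof}

\subsection{Large maximum degree}
When $\alpha$ is close to $\frac12$ and $f$ is small, the basic partition may have too many edges inside its parts.
The next lemma handles this situation with a better partition.

\begin{lemma}\label{key}
Suppose that $\frac12\le d<\frac23$ and $\xi\ge0$.
Then $U$ contains a set $Y$ of size $\frac12$ with $e(Y)<\frac1{18}$.
\end{lemma}

\begin{proof}
Assume the contrary.
Then Lemma~\ref{cited} applies, with $\gamma=\frac12$ and $\eta=\frac1{18}$, to every $X\subseteq U$ of size $\frac23-\varphi\ge\frac12$.
Part (i) gives
\begin{equation}\label{g}
\frac{|X|^2}4-e(X)\le\frac{\varphi(2-3\varphi)(1-3\varphi)}{12(1+3\varphi)}\le\frac{\varphi}{6(1+6\varphi)} .
\end{equation}
For $X=U$ it also gives
\begin{equation}\label{t0}
t\ge t_0:=\frac d{18c}=\frac19-\frac f2+\frac{f^2}{2c}.
\end{equation}
If $\frac18\le f\le\frac16$, the first inequality in \eqref{g} yields $\sigma\le\frac f{16}$.
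This contradicts Corollary~\ref{pair-basic}, as $\frac{3.1}{16}<\frac16+\frac1{32}$.
So $f<\frac18$.

Take $A_0,B_0\subseteq U$ as in Lemma~\ref{cited}(ii), and put $R=U\setminus(A_0\cup B_0)$ and $r=|R|$.
Then $r\le\frac f3$ and $|A_0|+|B_0|>\frac12$.
Extending $A_0$ to size $\frac12$ with vertices of $B_0$ shows that $|A_0|(\frac12-|A_0|)\ge\frac1{18}$.
Hence $\frac16\le|A_0|\le\frac13$, and the same holds for $B_0$.
By \eqref{g} with $\varphi=f+r\le\frac43f$,
\[
|A_0||B_0|-e(A_0,B_0)\le m:=\frac{2f}{9(1+8f)}\le\frac1{36}.
\]
For $w\in R$, let $k_w\le\ell_w$ be the degrees of $w$ into $A_0$ and $B_0$, listed in increasing order.
There is no edge between $N(w)\cap A_0$ and $N(w)\cap B_0$, so
\begin{equation}\label{region}
k_w\ell_w\le m,\qquad k_w\le\ell_w\le\tfrac13 .
\end{equation}

Add every $w\in R$ to the one of $A_0$, $B_0$ into which it has degree $k_w$.
The parts of the resulting partition of $U$ have size at most $\frac13+r\le\frac38$.
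The number of edges inside them is
\[
\omega\le\frac1n\sum_{w\in R}k_w+e(R)\le\frac r6+\frac{r^2}4<\frac1{72}.
\]
Lemma~\ref{pair} gives $t\le\frac19-\frac f2+2.1\,\omega$, that is,
\begin{equation}\label{upper}
t-t_0\le2.1\,\omega-\frac{f^2}{2c}.
\end{equation}

We now improve \eqref{t0} by taking into account the degrees in $R$. Let
\[
\kappa=d-\tfrac12=\tfrac12-c,\qquad \rho=\frac1{9c},\qquad D=\frac1n\sum_{w\in R}(k_w+\ell_w)+2e(R).
\]
One of the independent sets $A_0$, $B_0$ has average degree at least $\frac{2t-D}{d-r}$ in $G[U]$.
Its size is at least $\frac16\ge\kappa$, so we can delete from it a set of size $\kappa$ consisting of vertices of largest degree.
What remains of $U$ has size $\frac12$, and hence
\[
\frac1{18}\le t-\kappa\,\frac{2t-D}{d-r}.
\]
Since $d-2\kappa=c$ and $t_0-\frac1{18}=\kappa\rho$, this is equivalent to $(c-r)(t-t_0)\ge\kappa(r\rho-D)$.
As $t\ge t_0$, it follows that $c(t-t_0)\ge\kappa(r\rho-D)$.
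Together with \eqref{upper}, this gives
\begin{equation}\label{combined}
\frac{f^2}2\le\frac1n\sum_{w\in R}\psi(k_w,\ell_w)+(2.1c+2\kappa)e(R),
\end{equation}
where $\psi(k,\ell)=(2.1c+\kappa)k+\kappa(\ell-\rho)$.
Note that $2.1c+2\kappa=1+0.1c\le1.05$.

We claim that $\psi\le\frac43f$ on the region \eqref{region}.
The function $\psi$ is increasing in both variables, and $\psi(m/\ell,\ell)$ is convex in $\ell$.
So it suffices to check the points $(3m,\frac13)$ and $(\sqrt m,\sqrt m)$.
For the first one, $\frac13-\rho=\frac f{3c}\le f$ gives
\[
\psi\bigl(3m,\tfrac13\bigr)\le1.05\cdot\frac{2f}3+\frac f6<\frac43f .
\]
For the second one, $80f\le1+38f+465f^2\le(1+8f)(1+15f)^2$ implies $1.05\sqrt m\le\frac{1+15f}{18}$.
Also $\kappa\rho=\frac{1-6f}{18(1+3f)}\ge\frac{1-9f}{18}$. Thus
\[
\psi(\sqrt m,\sqrt m)\le1.05\sqrt m-\kappa\rho\le\frac43f ,
\]
which proves the claim.

Using $r\le\frac f3$ and $e(R)\le\frac{r^2}4$, we deduce from \eqref{combined} that $\frac12f^2\le(\frac49+\frac{1.05}{36})f^2$.
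This is false, since $f>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
By Lemma~\ref{low-degree} we have $\alpha\le d\le\frac23$.
\setcounter{case}{0}
\begin{case} $d<\frac23$ and $x>\frac19$. \end{case}
Put $s=\frac23-\alpha$, so that $f\le s<\frac1{18}$ and $2\alpha-d>\frac59$.
By Lemma~\ref{cited}(i),
\[
\sigma\le\frac{d^2}4-\frac{\beta d}{2\alpha-d}=\frac{df(2s-f)}{4(2\alpha-d)}\le\frac f{30}.
\]
This contradicts Corollary~\ref{pair-basic} and \eqref{xi}, as $\frac{3.1}{30}<\frac16-\frac1{32}$.

\begin{case} $d<\frac23$ and $x\le\frac19$. \end{case}
Here $\xi\ge0$ and $0<f\le\frac16$, so Corollary~\ref{pair-basic} rules out $\sigma\le\frac{f^2}4$.
Hence $t<\frac19-\frac f3=\beta(d)$.
By Lemma~\ref{key}, some $Y\subseteq U$ of size $\frac12$ has $e(Y)<\beta(\frac12)$.
The function $\beta$ is linear on $[\frac12,d]$.
So \eqref{convex}, applied to $Y$ and $U$, gives a weighting of size $\alpha$ with fewer than $\beta(\alpha)$ edges, a contradiction.

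\begin{case} $d=\frac23$. \end{case}
By Corollary~\ref{two-thirds}, $G[U]$ is a balanced complete bipartite graph.
Apply \eqref{pair-raw} to its two classes.
We have $\omega=0$, $\theta=3\alpha-1<1$ and $\beta=\frac\theta9$, so $e(U,C)\ge\frac29$.
Thus $C$ is completely joined to $U$, and it is independent by \eqref{degrees}.
\end{proof}

\section{Sets of size at least $7/10$}\label{sec:large}
By Observation~\ref{interpolation}, only one value of $\alpha$ has to be considered.

\begin{theorem}\label{large}
Every $\frac7{10}$-dense graph is a Tur\'an graph.
\end{theorem}

\begin{proof}
Here $\beta=\frac2{15}$.
If $d\ge\frac23$, take $X\subseteq U$ of size $\frac23$.
By \eqref{convex}, $\frac2{15}\le\frac9{10}e(X)+\frac1{10}e(V)$.
Since $e(X)\le\frac19$, we get $e(V)\ge\frac13$, so $G$ is a Tur\'an graph.

Suppose now that $f>0$. Inequality \eqref{random-pad} gives
\begin{equation}\label{sigma7}
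\sigma\le f\Bigl(\frac34d-\frac{20}9c^2\Bigr)\le0.254f-2.23f^2 .
\end{equation}
In particular, $f<0.114$ and $z:=\sqrt\sigma<0.086$.

Let $K_1$, $K_2$ be disjoint sets of size $0.3$.
The sum $e(V\setminus K_1)+e(V\setminus K_2)$ is at least $\frac4{15}$.
It equals $e(K_1)+e(K_2)$ plus the degree sum of the remaining vertices, and this degree sum is at most $0.4d$.
Therefore
\begin{equation}\label{twoK}
e(K_1)+e(K_2)\ge0.4f .
\end{equation}

We construct such sets from the basic partition.
First we trim each of $A$, $B$ whose size exceeds $0.3$, and then we fill the smaller ones with arbitrary unused vertices.
Filling a set whose size is short of $0.3$ by $u>0$ creates at most $0.3u-\frac{u^2}2$ edges.
The two deficits are
\[
0.3-a=\frac f2-\frac1{30}-\eps,\qquad 0.3-b=\frac f2-\frac1{30}+\eps .
\]
If neither is positive, then \eqref{twoK} and \eqref{basic} give $0.4f\le\sigma$.
If both are positive, they give $0.4f\le\sigma+0.3(f-\frac1{15})$, so $\sigma>0.02$.
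Both conclusions contradict \eqref{sigma7}.
Hence exactly one deficit is positive, namely $u=\frac f2-\frac1{30}+|\eps|$, and
\begin{equation}\label{deficit}
0.4f\le\sigma-\eps^2+0.3u-\frac{u^2}2 .
\end{equation}

If $\eps<0$, then $|\eps|\le2\sigma/d\le4\sigma$ by \eqref{basic}, and \eqref{deficit} gives $0.25f+0.01\le2.2\sigma$.
By \eqref{sigma7} this implies $4.9f^2-0.31f+0.01\le0$, which has no real solution.
So $\eps>0$ and $a\ge0.3$.
By \eqref{twoK}, the set $C$ then contains no independent set of size $0.3$, and \eqref{cheap-pad} applies.
Substituting $t=\frac{d^2}4-z^2$ and $a\le\frac d2+z$ into it, we get
\begin{equation}\label{z-upper}
z\Bigl(z-\frac f2-\frac1{60}\Bigr)\le-\frac7{1350}+\frac{59}{360}f-\frac{f^2}6 .
\end{equation}

As a function of $|\eps|\in[0,z]$, the right-hand side of \eqref{deficit} has derivative $0.3-2|\eps|-u$.
This is positive, because $z<0.086$ and $u<0.11$.
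We may therefore replace $|\eps|$ with $z$.
For $\bar u=\frac f2-\frac1{30}+z$ this yields
\begin{equation}\label{z-lower}
\bar u\ge\frac43f+\frac53\bar u^2 .
\end{equation}
In particular $z\ge\frac56f+\frac1{30}$.
Then \eqref{z-upper} gives $\frac49f^2-\frac5{36}f+\frac{31}{5400}\le0$, so $f>0.048$.
Now $\bar u>0.064$, and \eqref{z-lower} improves the bound on $z$ to $z\ge\frac56f+\frac1{25}$.
With this bound, \eqref{z-upper} and \eqref{sigma7} give, respectively,
\[
\tfrac49f^2-\tfrac{59}{450}f+0.0061\le0\qquad\text{and}\qquad2.92f^2-0.188f+0.0016\le0 .
\]
The first inequality forces $f>0.055$ and the second forces $f<0.055$, a contradiction.
\end{proof}

\section{Regular graphs}\label{sec:regular}
For regular graphs we can also treat the missing values of $\alpha$.
We need one structural result.

\begin{theorem}[Goddard and Lyle \cite{GL}]\label{GL}
If all degrees of a $K_4$-free graph exceed $\frac35$, then its vertex set is the union of an independent set and a set inducing a triangle-free graph.
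\end{theorem}

\begin{theorem}\label{regular}
If $\frac58<\alpha\le\frac23$, then every regular $\alpha$-dense graph is a Tur\'an graph.
\end{theorem}

\begin{proof}
By Tur\'an's theorem it suffices to refute $f>0$.
Put $s=\frac23-\alpha<\frac1{24}$, so that $\beta=\frac19-\frac s3$.
By regularity, every set $K$ satisfies
\begin{equation}\label{complement}
e(V\setminus K)=d\bigl(\tfrac12-|K|\bigr)+e(K).
\end{equation}
\setcounter{case}{0}
\begin{case} $d>\frac35$. \end{case}
By Theorem~\ref{GL} and Corollary~\ref{two-thirds}, there is an independent set $X$ of size $\frac13$.
Take an edge with one end in $X$.
The common neighborhood of its ends is independent, is disjoint from $X$, and has size at least $2d-1>s$.
Adding to $X$ a subset of it of size $s$, we obtain a set $K$ of size $1-\alpha$ with $e(K)\le\frac s3$.
By \eqref{complement}, $e(V\setminus K)\le d(\frac16-s)+\frac s3<\beta$, a contradiction.

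\begin{case} $d\le\frac35$. \end{case}
Here $\alpha f>\frac58\cdot\frac1{15}>s$. We claim that
\begin{equation}\label{thirds}
e(K)>\frac f6-\frac3{16}f^2\qquad\text{whenever }|K|=\tfrac13 .
\end{equation}
Otherwise $S=V\setminus K$ satisfies $e(S)\le\frac19-\frac3{16}f^2$ by \eqref{complement}.
The weighting $\frac{3\alpha}2S$ has size $\alpha$, and its number of edges is at most
\[
\frac{\alpha^2}4-\frac{27}{64}\alpha^2f^2=\beta+\frac{s^2}4-\frac{27}{64}\alpha^2f^2<\beta .
\]
This proves \eqref{thirds}.

In particular, $G$ has no independent set of size $\frac13$, so \eqref{cheap-pad} applies.
Together with $2t\le ad$, it gives $2\beta\le\alpha(a+\alpha-d)$. Hence
\[
a\ge\frac{2\beta}\alpha-(f-s)=\frac13-\frac s{3\alpha}-f+s\ge\frac13-f .
\]
Write $a=\frac13-g$, where $0<g\le f$, and note that $g\le b$.

Suppose first that $g\le\frac f2$.
The weighting $A+\frac gbB$ has size $\frac13$.
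By \eqref{basic}, its number of edges is at most $\frac gb\,t\le ag\le\frac f6-\frac{f^2}4$.
By Lemma~\ref{rounding}, this contradicts \eqref{thirds}.

Suppose now that $g>\frac f2$.
Since $G[U]$ is triangle-free, the vertices of $B$ whose degree into $A$ exceeds $\frac a2$ form an independent set, which has size at most $a$.
So the other vertices of $B$ form a set of size at least $b-a=2g-f$.
As $2g-f\le g$, we can choose $P\subseteq B$ of size $g$ containing a set of such vertices of size $2g-f$. Then
\[
e(A\cup P)\le ag-\frac a2(2g-f)+\frac{g^2}4=\frac f6-\frac{fg}2+\frac{g^2}4\le\frac f6-\frac3{16}f^2 ,
\]
which again contradicts \eqref{thirds}.
\end{proof}

\section{Proof of the main results}\label{sec:general}
In this section vertices and edges are counted without normalization.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main-regular}]
Filling the classes of a Tur\'an graph one after another gives $\lfloor\alpha n\rfloor$ vertices spanning at most $\beta(\alpha)n^2$ edges.
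So it is enough to show that $G$ is a Tur\'an graph whenever every set of $\lfloor\alpha n\rfloor$ vertices spans at least $\beta(\alpha)n^2$ edges.

Let $\alpha_0=\frac7{10}$ if $\alpha\ge\frac7{10}$, and let $\alpha_0=\frac12$ otherwise.
The number $\alpha'=\max\{\alpha_0,\lfloor\alpha n\rfloor/n\}$ is rational and lies in $[\alpha_0,\alpha]$.
By Lemma~\ref{rounding}, $G$ is $\alpha'$-dense.

If $\alpha'\le\frac58$, we apply Theorem~\ref{small}.
If $\frac7{10}\le\alpha'<1$, we apply Observation~\ref{interpolation} and Theorem~\ref{large}.
If $\alpha'=1$, we apply Tur\'an's theorem.
This proves Theorem~\ref{main}.

In the remaining case $G$ is regular and $\frac58<\alpha'<\frac7{10}$.
By Observation~\ref{interpolation}, $G$ is $\min\{\alpha',\frac23\}$-dense, and Theorem~\ref{regular} completes the proof.
\end{proof}

We end with the example mentioned in the introduction.
For comparison, $T_3(33)$ has $22$ vertices spanning $121$ edges.

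\begin{observation}\label{example}
Let $G$ be the join of an independent set on $13$ vertices with the $4$-blowup $H$ of the pentagon.
Then $G$ is $K_4$-free, has $33$ vertices, and any $22$ of them span at least $120$ edges.
\end{observation}

\begin{proof}
The graph $G$ is $K_4$-free because $H$ is triangle-free.
Consider $22$ vertices, $j$ of which lie in $H$, so that $9\le j\le20$.
They span $j(22-j)=121-(j-11)^2$ edges outside $H$.
We therefore need at least $(j-11)^2-1$ edges inside $H$.
Since $H$ is $8$-regular with $80$ edges, there are at least $8j-80$ such edges, which suffices for $10\le j\le20$.

For $j=9$ we need three edges.
If there were at most two, then seven of the nine vertices would be independent.
They would lie in two non-adjacent classes of $H$, with at least three in each.
One of the nine vertices lies outside these two classes, and it is adjacent to all vertices of one of them.
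This gives three edges, a contradiction.
\end{proof}

By Lemma~\ref{rounding}, in every blowup of this graph any $\frac23n$ vertices span at least $\frac{120}{121}\cdot\frac{n^2}9$ edges.
A proof of Conjecture~\ref{conj} near $\alpha=\frac23$ therefore has to be almost tight for two very different graphs.

\begin{thebibliography}{99}
\bibitem{BBGK} J.~Balogh, I.~Buczek, A.~Grzesik and P.~Kuc, Balanced bipartite distance of $K_4$-free graphs, arXiv:2605.05346 (2026).
\bibitem{CG} F.~R.~K.~Chung and R.~L.~Graham, On graphs not containing prescribed induced subgraphs, in: \emph{A Tribute to Paul Erd\H{o}s}, Cambridge University Press, 1990, 111--120.
\bibitem{Erdos} P.~Erd\H{o}s, Problems and results in graph theory and combinatorial analysis, in: \emph{Proceedings of the Fifth British Combinatorial Conference}, 1976, 169--192.
\bibitem{EFRS} P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp, A local density condition for triangles, \emph{Discrete Math.} 127 (1994), 153--161.
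\bibitem{Furedi} Z.~F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015), 66--71.
\bibitem{GL} W.~Goddard and J.~Lyle, Dense graphs with small clique number, \emph{J. Graph Theory} 66 (2011), 319--331.
\bibitem{KS} P.~Keevash and B.~Sudakov, Local density in graphs with forbidden subgraphs, \emph{Combin. Probab. Comput.} 12 (2003), 139--153.
\bibitem{Krivelevich} M.~Krivelevich, On the edge distribution in triangle-free graphs, \emph{J. Combin. Theory Ser. B} 63 (1995), 245--260.
\bibitem{LM} X.~Liu and J.~Ma, Sparse halves in $K_4$-free graphs, \emph{J. Graph Theory} 99 (2022); arXiv:2007.14623.
\bibitem{Razborov} A.~A.~Razborov, More about sparse halves in triangle-free graphs, \emph{Sb. Math.} 213 (2022).
\bibitem{Reiher} C.~Reiher, $K_4$-free graphs have sparse halves, \emph{Bull. Lond. Math. Soc.} 55 (2023); arXiv:2108.07297.
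\end{thebibliography}

\end{document}
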